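# A short proof of the band–gap theorem for zigzag nanotubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korotyaev and Lobanov described the spectrum, resonances and gaps of the Schrödinger operator on a zigzag nanotube with an arbitrary $L^2$ edge potential. We give a short proof from textbook Sturm–Liouville and Floquet theory. All the spectral points in question solve $F(\lambda)=t$ for one entire function $F$ and some $t\in[0,9]$. They are real because they are eigenvalues of self-adjoint operators. They are easy to count because $F$ is, up to a positive factor, a product of two monotone functions. The proof also sharpens one error term, corrects one constant, and supplies a missing step in the classification of finite-gap potentials.

## 1. The theorem

### One edge

Let $q\in L^2(0,1)$ be real. Call $q$ *even* if $q(1-x)=q(x)$ a.e. Let $\vartheta,\varphi$ solve $-f''+qf=\lambda f$ with $\vartheta(0)=\varphi'(0)=1$ and $\vartheta'(0)=\varphi(0)=0$. The functions
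$$a=\vartheta(1),\qquad b=\varphi(1),\qquad c=\vartheta'(1),\qquad d=\varphi'(1)$$
are entire in $\lambda=z^2$, and $ad-bc=1$. We use the following textbook facts [PT, Ch. 1–2; BES, Ch. 1–2], which the original proof also uses.

**(T1)** As $|z|\to\infty$,
$$a,d=\cos z+O\Big(\frac{e^{|\operatorname{Im}z|}}{|z|}\Big),\quad c=-z\sin z+O(e^{|\operatorname{Im}z|}),\quad \varphi(x)=\frac{\sin zx}{z}+O\Big(\frac{e^{|\operatorname{Im}z|x}}{|z|^2}\Big).$$
The zeros $\mu_1<\mu_2<\cdots$ of $b$ and $\nu_0<\nu_1<\cdots$ of $c$ are real and simple, and $\sqrt{\mu_n}=\pi n+o(1)$. We write $\sigma_D=\{\mu_n\}$.

**(T2)** The components of $\{\lambda\in\mathbb R:|a+d|\ge2\}$ are a half-line containing $\nu_0$ and intervals $[\lambda_n^-,\lambda_n^+]$ containing $\mu_n$ and $\nu_n$, for $n\ge1$. The *Hill gap* $\gamma_n=(\lambda_n^-,\lambda_n^+)$ is empty if and only if $c=0$ and $a=d$ at $\mu_n$.

Put
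$$A=2a+d,\qquad B=a+2d,\qquad F=AB.$$
Expanding and using $ad-bc=1$ gives
$$F=\tfrac94(a+d)^2-\tfrac14(a-d)^2=9+9bc+2(a-d)^2. \tag{1}$$

### The tube

Let $N=2m+1$. The zigzag tube has unit edges indexed by $(n,j,l)\in\mathbb Z\times\{0,1,2\}\times\mathbb Z_N$. The start of edge $(n,1,l)$ is joined to the ends of $(n,0,l)$ and $(n,2,l-1)$. Its end is joined to the starts of $(n+1,0,l)$ and $(n,2,l)$. The operator $H$ acts as $-f''+qf$ on every edge, with Kirchhoff conditions at the vertices.

The Fourier modes $f_{n,j,l}=s^{-l}f_{n,j}$, with $s=e^{2\pi ik/N}$, give $H\cong\bigoplus_{k\in\mathbb Z_N}H_k$. The vertex conditions for $H_k$ are
$$\begin{aligned}
f_{n,1}(0)&=f_{n,0}(1)=sf_{n,2}(1), & f'_{n,1}(0)&=f'_{n,0}(1)+sf'_{n,2}(1),\\
f_{n,1}(1)&=f_{n+1,0}(0)=f_{n,2}(0), & f'_{n,1}(1)&=f'_{n+1,0}(0)+f'_{n,2}(0).
\end{aligned}\tag{2}$$
Since $H_{-k}$ is the complex conjugate of $H_k$, we take $0\le k\le m$. Put
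$$\kappa=\kappa_k=|1+s|=2\cos\frac{\pi k}{N}\in(0,2],\qquad t_*=\min_k(1-\kappa_k)^2\in[0,1].$$
Then $t_*=0$ exactly when $3\mid N$, and in that case the minimum is attained at $k=N/3$.

For $\lambda\notin\sigma_D$, the solutions of $-f''+qf=\lambda f$ satisfying (2) form a two-dimensional space (see §2). The shift $n\mapsto n+1$ on this space is the *monodromy* $M_k(\lambda)$. Its characteristic polynomial is entire in $\lambda$. The *periodic* and *antiperiodic eigenvalues* are the zeros of $\det(M_k-I)$ and $\det(M_k+I)$. For $k\ge1$, the *resonances* are the zeros of the discriminant of the characteristic polynomial.

**Theorem.**

**(a) Shape of $F$.** There are compact real intervals $J_1,J_2,\dots$, ordered from left to right with disjoint interiors, each mapped homeomorphically onto $[0,9]$ by $F$. The function $F$ decreases on $J_n$ for odd $n$ and increases for even $n$. Let $\Lambda_n:[0,9]\to J_n$ be its inverse. For every $t\in[0,9]$, the numbers $\Lambda_n(t)$ are all the complex roots of $F=t$, listed with multiplicity.

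**(b) Eigenvalues and resonances.** Define points by the table below. The superscript $-$ means $\Lambda_n(t)$, $n\ge1$, and the superscript $+$ means $\Lambda_{n+1}(t)$, $n\ge0$.

| Points | $t$ for even $n$ | $t$ for odd $n$ |
|---|---|---|
| $\lambda_{k,n}^\pm$ | $1+2\kappa_k^2$ | $1$ |
| $r_{k,n}^\pm$ | $(1+\kappa_k)^2$ | $(1-\kappa_k)^2$ |
| $E_n^\pm$ | $9$ | $t_*$ |

The $\lambda_{k,n}^\pm$ are the periodic ($n$ even) and antiperiodic ($n$ odd) eigenvalues. The $r_{k,n}^\pm$ with $k\ge1$ are the resonances. In particular, all of them are real.

**(c) Spectrum.** $H_k$ has no singular continuous spectrum. Its eigenvalues are the $\mu_n$. Each eigenspace has a Riesz basis formed by the translates of one compactly supported function. Moreover,
$$\sigma_{ac}(H_k)=\bigcup_{n\ge1}[r_{k,n-1}^+,r_{k,n}^-].$$
The $n$th bands of $H_0,\dots,H_m$ have a common point, and their union is $[E_{n-1}^+,E_n^-]$. The gaps of $\sigma_{ac}(H)$ are
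$$G_n=(E_n^-,E_n^+)=\bigcap_k\,(r_{k,n}^-,r_{k,n}^+).$$

**(d) Even gaps.** We have $\mu_n,\nu_n\in[E_{2n}^-,E_{2n}^+]\subset[\lambda_n^-,\lambda_n^+]$. The gap $G_{2n}$ is empty if and only if $\gamma_n$ is empty.

**(e) Odd gaps.** If $3\nmid N$, no odd gap is empty. If $3\mid N$, all odd gaps are empty if and only if $q$ is even.

**(f) Finite-gap potentials.** Only finitely many $G_n$ are nonempty if and only if $3\mid N$, $q$ is even, and only finitely many $\gamma_n$ are nonempty.

**(g) Asymptotics.** Put $q_0=\int_0^1q\,dx$, $\hat q_n=\int_0^1qe^{2\pi inx}dx$ and $\tilde q_n=\int_0^1q\cos\pi nx\,dx$. For fixed $t\in(0,9)$ let $\beta=\arccos(\sqrt t/3)$. As $n\to\infty$,
$$\Lambda_{2n}(t)=(\pi n-\beta)^2+q_0+o(1/n),\qquad \Lambda_{2n+1}(t)=(\pi n+\beta)^2+q_0+o(1/n), \tag{3}$$
$$E_{2n}^\pm=(\pi n)^2+q_0\pm\sqrt{|\hat q_n|^2-\tfrac19(\operatorname{Im}\hat q_n)^2}+o(1/n), \tag{4}$$
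$$E_n^\pm=(\pi n/2)^2+q_0\pm\tfrac13|\tilde q_n|+o(1/n)\qquad(3\mid N,\ n\text{ odd}). \tag{5}$$
In particular $|G_{2n}|\to0$, and $|G_{2n+1}|\to\infty$ if $3\nmid N$.

### Previous work

The theorem is due to Korotyaev and Lobanov [KL]. It contains their main result, Theorem 1.5, and most of their other results. The rest are derived in §7. Our numbering and comments refer to the arXiv version.

Their proof uses Lyapunov functions on two-sheeted Riemann surfaces, several Rouché counts and Laguerre's theorem. It quotes asymptotics for the Hill quasimomentum, the Hill band edges and the critical points of the Hill discriminant. It also quotes inverse spectral theory for Hill's operator. The later papers [KL2, K] build on these results.

Kuchment and Post [KP] gave a simpler derivation of the spectrum, but only for even $q$. In that case $A=B$ and $F=\frac94(a+d)^2$, so (a) reduces to Hill's theory. Pankrashkin's general reduction [P] needs the same scalar function at every vertex, which here again means $A=B$. Dispersion relations for graphene with general potentials appear in [FLS].

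### What is new

The contribution is a short proof for arbitrary $q$ that needs none of the machinery just listed. Its core is §3, where the monotonicity of $A/b$ and $B/b$ locates the roots of $F=t$ for all $t\in[0,9]$ at once. All the asymptotics then come from one Picard expansion, with no derivatives in $\lambda$.

Three ingredients are borrowed. The reduction to vertex values in §2 follows [KP]. Step 2 of §3 is classical and is also used in [KL]. The symmetry lemma in §5 is known, and we reprove it.

The result differs from [KL] in three ways:

- The error in (4) improves from $O(1/n)$ to $o(1/n)$.
- The factor $\frac13$ in (5) is missing in [KL, Theorem 1.5(v)]. It is needed, for example, when $q=\mathbf 1_{[0,1/2]}$, since then $|\tilde q_n|=1/(\pi n)$ for odd $n$.
- The proof of (f) in [KL] invokes (e), which requires *all* odd gaps to be empty. We allow finitely many exceptions, as (f) requires.

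## 2. The dispersion relation

Let $s$ be any number of modulus one, put $\kappa=|1+s|$, and let $\lambda\in\mathbb C\setminus\sigma_D$. A solution on an edge is determined by its two end values, and
$$bf'(0)=f(1)-af(0),\qquad bf'(1)=df(1)-f(0).$$
In terms of the vertex values $v_n=f_{n,0}(0)$ and $w_n=f_{n,0}(1)$, conditions (2) therefore become
$$Bw_n=v_n+(1+s)v_{n+1},\qquad Av_{n+1}=w_{n+1}+(1+\bar s)w_n. \tag{6}$$

**Monodromy.** For $s=e^{2\pi ik/N}$ we have $1+s\ne0$. Solving (6) for $(v_{n+1},w_{n+1})$ gives, in these coordinates,
$$M_k=\frac1{1+s}\begin{pmatrix}-1&B\\-A&F-\kappa^2\end{pmatrix}.$$
Hence
$$(1+s)\det(M_k-\tau I)=(1+s)\tau^2-(F-1-\kappa^2)\tau+1+\bar s. \tag{7}$$
The right side equals $1+2\kappa^2-F$ at $\tau=1$ and $F-1$ at $\tau=-1$. Its discriminant is
$$\big(F-(1+\kappa)^2\big)\big(F-(1-\kappa)^2\big).$$
So (b) follows from (a).

**Bloch operators.** For $|s|=|\tau|=1$, let $H(s,\tau)$ act as $-f''+qf$ in $L^2(0,1)^3$, with the conditions obtained by putting $f_{n,j}=\tau^nf_j$ in (2). These are Kirchhoff conditions with unimodular phases on a compact graph. Thus $H(s,\tau)$ is self-adjoint with discrete spectrum [BK, Ch. 1 and 3]. Putting $(v_n,w_n)=\tau^n(v,w)$ in (6) and taking the determinant, we obtain, for $\lambda\in\mathbb C\setminus\sigma_D$,
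$$\lambda\text{ is an eigenvalue of }H(s,\tau)\iff F(\lambda)=|1+(1+s)\tau|^2. \tag{8}$$

## 3. The shape of $F$: proof of (a)

**Step 1. If $F(\lambda)\in[0,9]$, then $\lambda$ is real.** We may assume $\lambda\notin\sigma_D$. On the unit circle, $|1+\tau+\tau^2|^2$ takes every value in $[0,9]$. By (8), $\lambda$ is an eigenvalue of some self-adjoint operator $H(\tau,\tau)$.

**Step 2. If $0<F(\lambda)<9$, then $F'(\lambda)\neq0$.** Otherwise $F$ would be real on at least two curves crossing transversally at $\lambda$, contrary to Step 1.

**Step 3. The zeros.** Let $D_n=(\mu_{n-1},\mu_n)$, with $\mu_0=-\infty$. Let $\psi=b\vartheta-a\varphi$, the solution with $\psi(1)=0$ and $\psi'(1)=-1$. For $f=\varphi$ and $f=\psi$, integrate the identity $(f'\,\partial_\lambda f-f\,\partial_\lambda f')'=f^2$ over $[0,1]$. On $D_n$ this gives
$$\partial_\lambda\frac db=-\frac1{b^2}\int_0^1\varphi^2<0,\qquad \partial_\lambda\frac ab=-\frac1{b^2}\int_0^1\psi^2<0.$$
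Both quotients have a pole at each $\mu_n$, because $ad=1$ there. By (T1), both tend to $+\infty$ as $\lambda\to-\infty$. So both decrease from $+\infty$ to $-\infty$ on each $D_n$, and the same is true of $A/b$ and $B/b$.

Thus $A$ and $B$ each have exactly one zero in $D_n$, and it is simple. Call these two zeros $\zeta_1\le\zeta_2$. The function
$$F=b^2\cdot\frac Ab\cdot\frac Bb$$
is nonpositive on $[\zeta_1,\zeta_2]$ and positive on the rest of $D_n$.

**Step 4. The count.** By (1), $F(\mu_n)\ge9$. By (T1), $F\to+\infty$ as $\lambda\to-\infty$. So each component of $\{0<F<9\}$ is a bounded interval inside some $D_n$. By Step 2, $F$ is strictly monotone on it, and hence equals $0$ at one end and $9$ at the other.

By Step 3, $D_n$ therefore contains exactly two components: one ends at $\zeta_1$ and the other begins at $\zeta_2$. Let $J_{2n-1}$ and $J_{2n}$ be their closures.

Finally, let $\lambda$ be a root of $F=t\in[0,9]$ of multiplicity $p$. For $t'\in(0,9)$ close to $t$, the equation $F=t'$ has $p$ roots near $\lambda$. They are simple by Step 2, so they are the points $\Lambda_n(t')$ for $p$ different indices $n$. Letting $t'\to t$ shows that $\Lambda_n(t)=\lambda$ for exactly $p$ indices. ∎

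## 4. The spectrum: proof of (c)

**Bands.** Fourier series in $n$ identify $H_k$ with the direct integral of $H(s,\tau)$ over $|\tau|=1$. Spectral projections of a direct integral act fibrewise [RS, Theorem XIII.85]. Write $(1+s)\tau=\kappa e^{i\eta}$. By (8), a Borel set $V\subset\mathbb R\setminus\sigma_D$ has a nonzero spectral projection if and only if
$$\{\eta\in[0,2\pi]:\ 1+\kappa^2+2\kappa\cos\eta\in F(V)\}$$
has positive measure.

If $V$ is a null set, so is $F(V)$, and so is the displayed set. Hence the singular part of $H_k$ is carried by the countable set $\sigma_D$. Taking $V=U\setminus\sigma_D$ with $U$ open, and using (a), we get
$$\sigma_{ac}(H_k)=\bigcup_n\Lambda_n(I_k),\qquad I_k=[(1-\kappa_k)^2,(1+\kappa_k)^2].$$
Every $I_k$ contains $1$, so $\bigcup_kI_k=[t_*,9]$. Applying the monotone maps $\Lambda_n$ gives all the assertions about bands and gaps.

**Eigenfunctions.** Let $\lambda\in\sigma_D$. Then $ad=1$, and every solution on an edge satisfies $f(1)=af(0)$. For an eigenfunction this gives $v_{n+1}=aw_n=a^2v_n$. Since $(v_n)\in\ell^2(\mathbb Z)$, all vertex values vanish. So $f_{n,j}=u_{n,j}\varphi$ for some constants $u_{n,j}$, and (2) reduces to
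$$u_{n,1}-sd\,u_{n,2}=d\,u_{n,0},\qquad d\,u_{n,1}-u_{n,2}=u_{n+1,0}.$$

If $sd^2\neq1$, these equations determine $u_{n,1},u_{n,2}$ from $u_{n,0},u_{n+1,0}$, and $(u_{n,0})\in\ell^2$ is arbitrary.

If $sd^2=1$, they force $u_{n+1,0}=d^2u_{n,0}$, so $u_{n,0}=0$. Then $u_{n,2}=d\,u_{n,1}$, and $(u_{n,1})\in\ell^2$ is arbitrary.

In both cases the eigenspace is isomorphic to $\ell^2(\mathbb Z)$. The unit vectors correspond to the translates of one compactly supported eigenfunction. ∎

## 5. Empty gaps: proofs of (d), (e) and (f)

**Proof of (d).** By §3, $K=[E_{2n}^-,E_{2n}^+]$ is the component of $\{\lambda\in\mathbb R:F\ge9\}$ containing $\mu_n$. The first formula in (1) gives $|a+d|\ge2$ on $K$. Hence $K\subset[\lambda_n^-,\lambda_n^+]$.

The functions $b$ and $c$ are positive near $-\infty$ and change sign at each zero. So on $[\lambda_n^-,\lambda_n^+]$,
$$\operatorname{sgn}\big((-1)^nb\big)=\operatorname{sgn}(\lambda-\mu_n),\qquad \operatorname{sgn}\big((-1)^{n+1}c\big)=\operatorname{sgn}(\lambda-\nu_n). \tag{9}$$
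Thus $bc\ge0$ between $\mu_n$ and $\nu_n$. The second formula in (1) gives $F\ge9$ there, so $\nu_n\in K$.

If $K$ is a point, then $b=c=0$ and $F=9$ at that point. So $a=d$ by (1), and $\gamma_n$ is empty by (T2). The converse follows from $K\subset[\lambda_n^-,\lambda_n^+]$. ∎

For the rest of this section we use the circles $\mathcal C_n=\{\lambda:|z|=\pi(n+\frac14)\}$. On them, $|\sin z|$ and $|\cos z|$ are bounded below by a constant multiple of $e^{|\operatorname{Im}z|}$. So (T1) gives, on $\mathcal C_n$ as $n\to\infty$ and also as $\lambda\to-\infty$,
$$\frac1A=O(e^{-|\operatorname{Im}z|}),\qquad \frac1b=O(|z|e^{-|\operatorname{Im}z|}),\qquad a-d=O\Big(\frac{e^{|\operatorname{Im}z|}}{|z|}\Big). \tag{10}$$

The next lemma is a known consequence of Borg's uniqueness theorem; see [S, Theorem 2]. We prove it directly, in the manner of Bennewitz [B].

**Lemma.** *The potential $q$ is even if and only if $a\equiv d$.*

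*Proof.* The function $\psi(1-x)$ is the solution $\varphi$ for the reflected potential. If $q$ is even, then $\psi(x)=\varphi(1-x)$, so $a=-\psi'(0)=d$.

Conversely, let $a\equiv d$. At each $\mu_n$ we have $\psi=-a\varphi$ and $a^2=1$. So for fixed $x$,
$$\frac{\varphi(x)\varphi(1-x)-\psi(x)\psi(1-x)}{b}$$
is entire in $\lambda$. It is $O(1/n)$ on $\mathcal C_n$ by (T1) and (10), so it vanishes by the maximum principle.

Fix a real $\lambda\notin\sigma_D$. For all but finitely many $x$ we have $(\varphi/\psi)(x)=(\psi/\varphi)(1-x)$. Differentiating and using $\varphi'\psi-\varphi\psi'=b$ gives $\psi(x)^2=\varphi(1-x)^2$. Since $q-\lambda=\psi''/\psi=\varphi''/\varphi$, it follows that $q(x)=q(1-x)$ a.e. ∎

**Proof of (e).** If $3\nmid N$, then $0<t_*<9$. The ends of an odd gap are then interior points of two different intervals $J_n$, so the gap is nonempty.

If $3\mid N$, the ends of $G_{2n-1}$ are the zeros of $A$ and $B$ in $D_n$. For even $q$ they coincide, since $A\equiv B$. Conversely, suppose they coincide for every $n$. Then $(a-d)/A=(A-B)/A$ is entire. It is $O(1/n)$ on $\mathcal C_n$ by (10), so $a\equiv d$ and $q$ is even. ∎

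**Proof of (f).** Sufficiency follows from (d) and (e). Suppose that only finitely many $G_n$ are nonempty. Then $3\mid N$ by (e), and only finitely many $\gamma_n$ are nonempty by (d).

The function $a-d$ vanishes at all but finitely many zeros of $A$, as in the proof of (e). By (T2) it also vanishes at all but finitely many zeros of $b$. All zeros of $bA$ are simple, so $P\cdot(a-d)/(bA)$ is entire for some nonzero polynomial $P(\lambda)$.

By (10) this function grows at most polynomially on the circles $\mathcal C_n$, so it is a polynomial. By (10) again, it tends to $0$ as $\lambda\to-\infty$. Hence $a\equiv d$ and $q$ is even. ∎

## 6. Asymptotics: proof of (g)

Subtracting $q_0$ from $q$ shifts $\lambda$ and does not change $\hat q_n$ or $\tilde q_n$ for $n\ge1$. So assume $q_0=0$, and let $z\to+\infty$ through real values. Put
$$R(\eta)=\begin{pmatrix}\cos\eta&\sin\eta\\-\sin\eta&\cos\eta\end{pmatrix},\qquad L=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
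Picard iteration for the vector $(f,f'/z)$ gives
$$\begin{aligned}\begin{pmatrix}a&zb\\c/z&d\end{pmatrix}={}&R(z)+\frac1z\int_0^1R(z-zx)\,L\,R(zx)\,q(x)\,dx\\&+\frac1{z^2}\iint_{0<y<x<1}R(z-zx)\,L\,R(zx-zy)\,L\,R(zy)\,q(x)q(y)\,dy\,dx+O(z^{-3}).\end{aligned}$$

The matrix in the double integral is a fixed linear combination of the exponentials $e^{iz(\pm(1-x)\pm(x-y)\pm y)}$. If the three signs agree, the exponential is independent of $x,y$ and contributes a multiple of $q_0^2=0$. Otherwise its integral tends to $0$ by the Riemann–Lebesgue lemma. Multiplying out the single integral and using $q_0=0$ again, we get
$$\begin{pmatrix}a&zb\\c/z&d\end{pmatrix}=R(z)+\frac1{2z}\begin{pmatrix}S&C\\C&-S\end{pmatrix}+o(z^{-2}),\qquad C+iS=\int_0^1e^{iz(1-2x)}q(x)\,dx. \tag{11}$$
The real functions $C(z)$ and $S(z)$ are Lipschitz and tend to $0$. Consequently
$$A=3\cos z+\frac S{2z}+o(z^{-2}),\quad B=3\cos z-\frac S{2z}+o(z^{-2}),\quad F=9\cos^2z+o(z^{-2}). \tag{12}$$

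Since $\sqrt{\mu_n}=\pi n+o(1)$, formula (12) puts the zeros of $F$ in $D_n$ at $z=\pi(n-\frac12)+o(1)$. So, in the variable $z$, the interval $J_j$ lies within $o(1)$ of $[\pi(j-1)/2,\pi j/2]$. Let $\omega$ be the unique root of $9\cos^2\omega=t$ in the latter interval. By (12),
$$z:=\sqrt{\Lambda_j(t)}=\omega+\delta,\qquad\delta\to0.$$

**The case $0<t<9$.** The derivative of $9\cos^2$ at $\omega$ has the fixed nonzero modulus $2\sqrt{t(9-t)}$. So (12) gives $\delta=o(z^{-2})$, which is (3).

In the other two cases we will find that $z\sin\delta\to0$. Then $\delta=o(1/z)$, and so
$$z^2-\omega^2=2z\sin\delta+o(1/z),\qquad (C+iS)(z)=(C+iS)(\omega)+o(1/z). \tag{13}$$

**The case $t=0$.** Here $\omega=\pi n/2$ with $n$ odd. Put $\varepsilon=\sin\omega=\pm1$. Then $\cos z=-\varepsilon\sin\delta$ and $S(\omega)=\varepsilon\tilde q_n$. By (12),
$$2z\sin\delta=\pm\tfrac13\varepsilon S(z)+o(1/z),$$
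with $+$ at the zero of $A$ and $-$ at the zero of $B$. By (13), these zeros are $\omega^2\pm\frac13\tilde q_n+o(1/n)$. Putting them in increasing order gives (5).

**The case $t=9$.** Here $z^2=E_{2n}^\pm$ and $\omega=\pi n$. Put $\varepsilon=(-1)^n$. By (11),
$$\begin{aligned}X&:=2\varepsilon z^2b=2z\sin\delta+\varepsilon C+o(1/z),\\ Y&:=-2\varepsilon c=2z\sin\delta-\varepsilon C+o(1/z),\\ Z&:=z(a-d)=S+o(1/z).\end{aligned}$$
By (1), the equation $F=9$ says exactly that $XY=\frac89Z^2$. By (d) and (9), $X$ and $Y$ are both nonnegative at $E_{2n}^+$ and both nonpositive at $E_{2n}^-$. Hence, at $E_{2n}^\pm$,
$$\frac{X+Y}2=\pm\sqrt{\Big(\frac{X-Y}2\Big)^2+\frac89Z^2}.$$
The square root is a norm of the pair $(X-Y,Z)$, so it is Lipschitz in that pair. Therefore
$$2z\sin\delta=\pm\sqrt{C^2+\tfrac89S^2}+o(1/z).$$
Since $(C+iS)(\omega)=\varepsilon\,\overline{\hat q_n}$, formula (13) gives (4).

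The claims about gap lengths follow from (4) and from (3) with $t=t_*$. This completes the proof of the theorem. ∎

## 7. The remaining statements of [KL]

This section translates the theorem into the notation of [KL] and derives their auxiliary results. Nothing above depends on it.

**Levels and orderings.** Put $\alpha=\pi k/N$. By (7), their function $\Delta_0=\frac12\operatorname{tr}M_0$ equals $(F-5)/4$. The first two rows of our table become their equations
$$\Delta_0=\cos2\alpha,\qquad \Delta_0=-1,\qquad \Delta_0=\pm\cos\alpha-\sin^2\alpha.$$
Their chains of inequalities express the monotonicity of the $\Lambda_n$. Two points $\Lambda_n(t)$ and $\Lambda_{n+1}(t)$ can coincide only if $t\in\{0,9\}$. For resonances this requires $k=N/3$ and $n$ odd. Since $1$ and $1+2\kappa_k^2$ lie in $I_k$, the $n$th band of $H_k$ contains $\lambda_{k,n-1}^+$ and $\lambda_{k,n}^-$.

**Monodromy and Lyapunov functions (their Theorems 1.1 and 1.3).** Their monodromy matrix is our $M_k$ in the coordinates $(f_{0,0}(0),f_{0,0}'(0))=(v_0,(w_0-av_0)/b)$.

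Write $F=1+\kappa^2+2\kappa\cos\eta$ with $\eta\in\mathbb C$. The roots of (7) are $\tau=e^{-i\alpha\pm i\eta}$. So the two branches of the Lyapunov function $\frac12(\tau+\tau^{-1})$ are
$$\cos(\eta\mp\alpha)=\xi_k\pm\sqrt{\rho_k},\qquad \xi_k=\Delta_0+\sin^2\alpha,\qquad \rho_k=\sin^2\alpha\,\sin^2\eta.$$
For $k\ge1$, $\rho_k$ is a nonzero constant multiple of the discriminant of (7). Thus our resonances are theirs.

A branch lies in $[-1,1]$ exactly when $\eta$ is real, that is, when $\lambda\in\sigma_{ac}(H_k)$. Inside a band, $d\eta/d\lambda\ne0$ by Step 2. So there a branch has nonzero derivative wherever its value is in $(-1,1)$, and it takes the values $\pm1$ with multiplicity two. The same holds at a double resonance, where $F=4\cos^2(\eta/2)$ has a zero of order exactly two.

**Critical points (their Theorem 1.4(i), (v)).** The function $\Delta_0$ has order $\frac12$, and its zeros $\Lambda_n(5)$ are real and simple. Its Hadamard product gives
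$$\frac{\Delta_0'}{\Delta_0}=\sum_n\frac1{\lambda-\Lambda_n(5)}.$$
This sum is non-real off the real axis and negative to the left of $\Lambda_1(5)$. Its derivative is negative between the poles. So $\Delta_0'$ has one simple zero between consecutive zeros of $\Delta_0$, and no other zeros.

By (a), the $n$th critical value is at least $1$ for even $n$ and at most $-\frac54$ for odd $n$. It equals $-\frac54$ for all odd $n$ exactly when $A$ and $B$ have the same zeros. By the proof of (e), this means that $q$ is even.

**Equality of gaps (their Theorem 1.4(iii)).** If $|\gamma_n|=|\mu_n-\nu_n|$, then $G_{2n}=\gamma_n$ by (d). Conversely, if $G_{2n}=\gamma_n$, then $F=9$ and $|a+d|=2$ at both ends. By (1), $a=d$ and $bc=0$ there, so the ends are $\mu_n$ and $\nu_n$.

**The inverse problem (their Corollary 1.6(ii), (iii)).** By §4, the eigenvalues and norming constants of $H$ are those of the Dirichlet problem on $[0,1]$. As in [KL], these two statements are therefore the Pöschel–Trubowitz theorem for that problem [PT, Ch. 3]. We add nothing to them.
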